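\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tu}{\mathrm{T}}
\newcommand{\od}{\overline{d}}
\newcommand{\cang}{\widetilde{\angle}_\kappa}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{example}[theorem]{Example}

\title[The metric on the orbit space of a proper Lie groupoid]
{The metric on the orbit space of a proper Lie groupoid, without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Pflaum, Posthuma and Tang on the metric
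structure of the orbit space of a proper Lie groupoid. First, we show that a
transversally invariant metric allows short paths to be moved along the orbits
at an arbitrarily small cost in length. Next, we derive the theorem from this
by a continuity argument, which needs no slice theorem, no averaging and no
metric on the space of arrows. Finally, we show by examples that two global
assertions of the original statement can fail for incomplete metrics. We prove
them for complete metrics, and in local form for all metrics.
\end{abstract}
\maketitle

\section{Introduction}
When a Lie group acts properly and isometrically on a connected riemannian
manifold, the distance between orbits is a metric on the quotient. The reason is
that the group moves any path to a path of equal length starting at any other
point of the initial orbit. A Lie groupoid offers no such transport, since its
arrows act only on the normal spaces to the orbits. Nevertheless, Pflaum,
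Posthuma and Tang \cite[Thm.~6.1]{ppt} showed that, for a proper groupoid, a
riemannian metric invariant under this normal action makes the orbit space a
length space which inherits completeness and lower curvature bounds. The aim of
this paper is to prove their theorem directly from the definitions.

The proof in \cite{ppt} starts from the linearization theorem of Weinstein and
Zung \cite{wei,zun}. This is refined to a metric slice theorem, from which the
local equidistance of the orbits is deduced. The quotient distance is then
analyzed on a weakly equivalent subgroupoid with orbits of finite type. Later,
del Hoyo and Fernandes \cite{dhf} obtained linearization more simply from
$2$-metrics, which are compatible metrics on the manifold of composable pairs of
arrows. In that setting del Hoyo and de Melo \cite{dhdm1} studied the quotient
distance and its geodesics. The argument closest to ours is in
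\cite[Sec.~3]{dhdm2}. There, tubes around orbits are shown to be invariant, in
the complete case, by lifting a normal geodesic through the source map and
projecting it by the target map. This requires a $2$-metric, which is more than
the hypotheses of the theorem provide.

We also lift through the source and project by the target, but we control the
lift only to first order and at a single point. For this, the normal action
is enough. The proof has two ingredients:
\begin{itemize}
\item (Lemma \ref{lem:move}) An initial piece of a path of speed less than $1$
can be moved along the orbits to a path of speed less than $1$ starting at any
prescribed point of the initial orbit.
\item (Proposition \ref{prop:key}) If the closed balls around a point $p$ have
closed images in the orbit space, then the quotient distance from the orbit of
$p$ to another orbit is the ordinary distance from $p$ to that orbit.
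\end{itemize}
The moved pieces are never joined to a path. We only keep track of their
distance from $p$, and this is why no local model is needed. Properness serves
only to make the orbit space Hausdorff and the orbits embedded.

Passing from a pointwise to a uniform rate of openness is a familiar device in
metric analysis, cf.~\cite{iof,lyt}, and Proposition \ref{prop:key} is an
argument of this kind. For the related globalization of local submetries see
\cite[Sec.~2]{kl}. Our treatment of curvature is the argument of Burago, Gromov
and Perelman \cite[Sec.~4.6]{bgp}, written out locally.

The statement in \cite{ppt} needs a correction. It asserts, without assuming
completeness, that the projection to the orbit space maps balls of every radius
onto balls. This is false, and so is its curvature assertion if read as a global
comparison inequality. We prove both assertions for complete metrics. For
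arbitrary metrics we prove the first up to a sharp radius, and the second
locally.

Section \ref{sec:prelim} fixes the notation and lists the standard facts we use.
The theorem is stated and proved in Section \ref{sec:metric}, and the
counterexamples are given in Section \ref{sec:examples}. As an application, we
recover in Section \ref{sec:srf} that the orbits form a singular riemannian
foliation.

\section{Lie groupoids and metric spaces}
\label{sec:prelim}
Manifolds are Hausdorff and second countable, but need not be connected. Let
$\sfG$ be a Lie groupoid with source and target maps
$s,t:\sfG_1\rightrightarrows\sfG_0$. We write $\calO_p$ for the orbit of
$p\in\sfG_0$, and $\omega:\sfG_0\to X$ for the projection to the orbit space.
This map is open, because $\omega^{-1}\omega(U)=t(s^{-1}(U))$ and $t$ is a
submersion. The groupoid is \emph{proper} if $(s,t)$ is a proper map. In that
case the orbit relation is closed, so $X$ is Hausdorff, and the orbits are closed
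embedded submanifolds \cite[Prop.~2.2]{zun}.

The target map restricts to a submersion of $s^{-1}(x)$ onto $\calO_x$
\cite[Thm.~5.4]{mm}. Hence for every arrow $g$ from $x$ to $z$,
\begin{equation}
\label{eq:tangent}
  T_gt\,(\ker T_gs)=T_z\calO_z .
\end{equation}
The arrow $g$ acts between the normal spaces $N_x:=T_x\sfG_0/T_x\calO_x$ and
$N_z$ by
\[
  g\cdot[T_gs(w)]=[T_gt(w)],\qquad w\in T_g\sfG_1 .
\]
A riemannian metric $\eta$ on $\sfG_0$ induces a norm on $N_x$, in which $|[v]|$
is the length of the component of $v$ orthogonal to $T_x\calO_x$.

\begin{definition}[{\cite[Def.~3.12]{ppt}}]
The metric $\eta$ is \emph{transversally invariant} if every arrow acts
isometrically between the normal spaces.
\end{definition}

Let $d$ be the geodesic distance of $\eta$, with $d=\infty$ between different
components. Open and closed balls are denoted by $B_r(p)$ and $D_r(p)$. Put
\[
  R(p):=\sup\{r\geq0\mid D_r(p)\text{ is compact}\}\in(0,\infty].
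\]
The triangle inequality gives $R(q)\geq R(p)-d(p,q)$ whenever $d(p,q)<\infty$.
By the Hopf--Rinow theorem, $R\equiv\infty$ if $\eta$ is complete. A
\emph{metric tubular neighborhood} of an orbit $\calO$ is the diffeomorphic
image under $\exp$ of the set of normal vectors of length less than
$\varepsilon$, for a continuous function $\varepsilon:\calO\to\R_{>0}$. Every
neighborhood of an embedded orbit contains one.

Next we recall curvature bounds. Let $\kappa\in\R$, and let $a,b,c$ be points of
a metric space with $b,c\neq a$. The \emph{comparison angle} $\cang(a;b,c)$ is
the angle at the vertex corresponding to $a$ in a triangle with the same side
lengths in the model plane of curvature $\kappa$. It is defined if
$\kappa\leq0$ or the perimeter is less than $2\pi/\sqrt\kappa$. By the law of
cosines, it increases with the opposite side when the adjacent sides are fixed.
A subset satisfies \emph{$\kappa$-comparison} if
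\begin{equation}
\label{eq:four}
  \cang(a;b_1,b_2)+\cang(a;b_2,b_3)+\cang(a;b_3,b_1)\leq2\pi
\end{equation}
for all of its points $a,b_1,b_2,b_3$ for which the three angles are defined.
A length space has \emph{curvature $\geq\kappa$} if each point has a
neighborhood satisfying $\kappa$-comparison. It has curvature $\geq\kappa$
\emph{globally} if the whole space satisfies $\kappa$-comparison. As in
\cite{akp}, no diameter bound is imposed in dimension one. We use two classical
results, see \cite[Secs.~2 and 3]{bgp} and \cite[Chap.~8]{akp}.
\begin{enumerate}[(T1)]
\item A riemannian manifold with sectional curvature $\geq\kappa$ has curvature
$\geq\kappa$ in the above sense.
\item A complete length space of curvature $\geq\kappa$ has curvature
$\geq\kappa$ globally.
\end{enumerate}

\section{The metric on the orbit space}
\label{sec:metric}
A \emph{chain} from an orbit $\calO$ to an orbit $\calO'$ is a finite sequence
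$x_1,y_1,\ldots,x_k,y_k$ in $\sfG_0$ such that $x_1\in\calO$, $y_k\in\calO'$,
and $x_{i+1}\in\calO_{y_i}$ for $i<k$. Define
\begin{equation}
\label{eq:def}
  \od(\calO,\calO'):=\inf\big\{d(x_1,y_1)+\ldots+d(x_k,y_k)\big\},
\end{equation}
where the infimum runs over all chains. Taking the infimum over the $x_i$ first
gives formula (6.1) of \cite{ppt}. The function $\od$ is symmetric and satisfies
the triangle inequality. Chains with $k=1$ show that
\begin{equation}
\label{eq:short}
  \od(\calO_p,\calO)\leq d(p,\calO).
\end{equation}
In particular, $\omega$ does not increase distances.

\begin{theorem}[{cf.~\cite[Thm.~6.1]{ppt}}]
\label{thm:main}
Let $\eta$ be a transversally invariant riemannian metric for a proper Lie
groupoid $\sfG$ whose orbit space $X$ is connected. Then $\od$ is a metric on
$X$, with the following properties.
\begin{enumerate}[{\rm (1)}]
\item Every orbit $\calO$ has a metric tubular neighborhood $\Tu_\calO$ such
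that
\[
  \od(\calO,\calO_q)=d(q,\calO)\quad\text{for all }q\in\Tu_\calO .
\]
No other length metric inducing the quotient topology has this property.
\item One has $\omega(B_r(p))=B_r(\calO_p)$ for all $p\in\sfG_0$ and
$0<r\leq R(p)$. If $\eta$ is complete, or if $s$ is proper, this holds for all
$r>0$, that is, $\omega$ is a submetry.
\item $(X,\od)$ is a length space, and its topology is the quotient topology.
\item $X$ is locally compact. If $\eta$ is complete, then $X$ is complete and
its closed balls are compact.
\item The Hausdorff dimension of $X$ is at most $\dim\sfG_0$. If $\eta$ has
sectional curvature $\geq\kappa$, then $X$ has curvature $\geq\kappa$. This
bound holds globally if $X$ is complete, in particular if $\eta$ is complete.
\end{enumerate}
\end{theorem}

\begin{remark}
The wording differs from \cite{ppt} in three places. In (2), the radius is
unrestricted there; Example \ref{ex:submetry} shows that the bound $R(p)$ cannot
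be enlarged in general. In (5), the word ``globally'' appears there without a
completeness assumption. If it refers to the dimension, the claim is contained
in (5). If it refers to the comparison inequality, the claim is refuted by
Example \ref{ex:curvature}. In (1), we have named the class within which $\od$
is unique, as is implicit in Step 5 of the proof in \cite{ppt}. Some such class
is needed, since $\min(\od,1)$ has the same local property.
\end{remark}

\subsection{Moving paths along the orbits}
In this subsection $\sfG$ is any Lie groupoid, and $\eta$ is transversally
invariant.

\begin{lemma}
\label{lem:move}
Let $\gamma:[\sigma,\sigma']\to\sfG_0$, $\sigma<\sigma'$, be a smooth path with
$|\dot\gamma(\sigma)|<1$, and let $z\in\calO_{\gamma(\sigma)}$. Then for some
$\delta>0$ there is a smooth path $\beta:[\sigma,\sigma+\delta]\to\sfG_0$ with
$\beta(\sigma)=z$, $|\dot\beta|<1$, and $\beta(\tau)\in\calO_{\gamma(\tau)}$ for
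all $\tau$.
\end{lemma}

\begin{proof}
Choose an arrow $g$ from $\gamma(\sigma)$ to $z$, and $w\in T_g\sfG_1$ with
$T_gs(w)=\dot\gamma(\sigma)$. By \eqref{eq:tangent}, we can add an element of
$\ker T_gs$ to $w$ so that $T_gt(w)$ becomes orthogonal to $T_z\calO_z$. Then
transversal invariance gives
\[
  |T_gt(w)|=\big|g\cdot[\dot\gamma(\sigma)]\big|
  =\big|[\dot\gamma(\sigma)]\big|\leq|\dot\gamma(\sigma)|<1 .
\]
In suitable coordinates around $g$ the submersion $s$ is a linear projection.
Hence, near $\sigma$, there is a smooth path $\Gamma$ in $\sfG_1$ with
$s\circ\Gamma=\gamma$, $\Gamma(\sigma)=g$ and $\dot\Gamma(\sigma)=w$. Put
$\beta:=t\circ\Gamma$. Its speed is less than $1$ at $\sigma$, and therefore on
some interval $[\sigma,\sigma+\delta]$.
\end{proof}

\begin{proposition}
\label{prop:key}
Let $p\in\sfG_0$ and $\varrho\in(0,\infty]$, and assume that $\omega(D_r(p))$ is
closed in $X$ for $0\leq r<\varrho$. Then
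\[
  \od(\calO_p,\calO)=d(p,\calO)\quad\text{for every orbit $\calO$ with }
  \od(\calO_p,\calO)<\varrho .
\]
\end{proposition}

\begin{proof}
Let $S_r:=\omega^{-1}\omega(D_r(p))$ be the union of the orbits meeting
$D_r(p)$. These sets increase with $r$, and they are closed for $r<\varrho$. We
claim that
\begin{equation}
\label{eq:claim}
  x\in S_a,\quad d(x,y)<b,\quad a+b<\varrho
  \qquad\Longrightarrow\qquad y\in S_{a+b}.
\end{equation}
Join $x$ to $y$ by a piecewise smooth path $\gamma:[0,b]\to\sfG_0$ of constant
speed less than $1$. The set
\[
  A:=\{\tau\in[0,b]\mid\gamma(\tau)\in S_{a+\tau}\}
\]
contains $0$. Let $\sigma:=\sup A$. Since $\gamma(A)$ lies in the closed set
$S_{a+\sigma}$, so does $\gamma(\sigma)$. Thus $\sigma\in A$, and the orbit of
$\gamma(\sigma)$ contains a point $z$ with $d(p,z)\leq a+\sigma$. If $\sigma<b$,
Lemma \ref{lem:move} provides a path $\beta$ starting at $z$, and
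\[
  d\big(p,\beta(\sigma+\delta)\big)\leq d(p,z)+\delta\leq a+\sigma+\delta .
\]
As $\beta(\sigma+\delta)$ lies in the orbit of $\gamma(\sigma+\delta)$, this
gives $\sigma+\delta\in A$, a contradiction. Hence $b=\sigma\in A$, which is
\eqref{eq:claim}.

Now let $\od(\calO_p,\calO)<r<\varrho$. Choose a chain from $\calO_p$ to $\calO$
and numbers $b_i>d(x_i,y_i)$ with $b_1+\ldots+b_k=r$. We have $x_1\in S_0$, and
the sets $S_a$ are unions of orbits. Applying \eqref{eq:claim} $k$ times
therefore yields $y_k\in S_r$, so that $d(p,\calO)\leq r$. Letting $r$ decrease
gives $d(p,\calO)\leq\od(\calO_p,\calO)$. The reverse inequality is
\eqref{eq:short}.
\end{proof}

\subsection{Proof of the main theorem}
We now work under the hypotheses of Theorem \ref{thm:main}.

\medskip\noindent
\textbf{Step 1.} \emph{$\od$ is a metric, and {\rm (2)} holds.}
For $r<R(p)$ the set $\omega(D_r(p))$ is compact, hence closed in the Hausdorff
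space $X$. So Proposition \ref{prop:key} applies with $\varrho=R(p)$. Since
orbits are closed, a distance $d(p,\calO)<R(p)$ is attained. We obtain:
\begin{equation}
\label{eq:main}
  \text{if }\od(\calO_p,\calO)<R(p),\text{ then }
  \od(\calO_p,\calO)=d(p,\calO)=d(p,y)\text{ for some }y\in\calO .
\end{equation}
In particular, $\od(\calO_p,\calO)=0$ forces $p\in\calO$. Being at finite
$\od$-distance is an equivalence relation on $X$. Its classes are open, because
their preimages are unions of components of $\sfG_0$. As $X$ is connected, $\od$
is finite, and so it is a metric.

By \eqref{eq:short} and \eqref{eq:main}, the conditions $d(p,\calO)<r$ and
$\od(\calO_p,\calO)<r$ are equivalent for $r\leq R(p)$. This says that
$\omega(B_r(p))=B_r(\calO_p)$. If $\eta$ is complete, then $R(p)=\infty$. If $s$
is proper, then $\omega^{-1}\omega(C)=s(t^{-1}(C))$ is closed for every closed
set $C$, and Proposition \ref{prop:key} applies with $\varrho=\infty$. In both
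cases the equality of balls holds for all $r$.

\medskip\noindent
\textbf{Step 2.} \emph{Proof of {\rm (3)} and {\rm (4)}.}
The map $\omega$ is continuous and open for the quotient topology. Hence the sets
$\omega(B_r(p))$ with small $r$ form a neighborhood basis of $\calO_p$. By (2)
they are the small $\od$-balls, so the two topologies agree.

Given a chain with finite sum and $\varepsilon>0$, join each $x_i$ to $y_i$ by a
path of length less than $d(x_i,y_i)+\varepsilon/k$. The images of these paths
fit together to a path in $X$, whose length is at most
$\sum_i d(x_i,y_i)+\varepsilon$ by \eqref{eq:short}. Thus $\od$ is a length
metric.

For $r<R(p)$, \eqref{eq:short} and \eqref{eq:main} show that the closed ball
$D_r(\calO_p)$ equals $\omega(D_r(p))$, which is compact. So $X$ is locally
compact. If $\eta$ is complete, all closed balls in $X$ are compact, and
therefore $X$ is complete.

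\medskip\noindent
\textbf{Step 3.} \emph{Proof of {\rm (1)}.}
The set $U:=\{q\in\sfG_0\mid d(q,\calO)<R(q)\}$ contains $B_{R(x)/2}(x)$ for
every $x\in\calO$. It is therefore a neighborhood of $\calO$, and contains a
metric tubular neighborhood $\Tu_\calO$. For $q\in U$ we have
$\od(\calO_q,\calO)<R(q)$ by \eqref{eq:short}. Now \eqref{eq:main}, with $q$ in
place of $p$, gives $\od(\calO_q,\calO)=d(q,\calO)$.

Let $d'$ be a second length metric with this property which induces the quotient
topology. Since $\omega$ is open, every $\calO\in X$ has a neighborhood on which
$d'(\calO,\cdot)=\od(\calO,\cdot)$. Take a continuous path $c:[0,1]\to X$. Let
$A$ be the set of those $\tau$ for which $d'(c(0),c(\tau))$ is at most the
$\od$-length of $c_{|[0,\tau]}$. Then $0\in A$; put $\sigma:=\sup A$. For $\tau$
near $\sigma$, the distance $d'(c(\sigma),c(\tau))=\od(c(\sigma),c(\tau))$ is at
most the $\od$-length of $c$ between $\sigma$ and $\tau$. The triangle inequality
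shows first that $\sigma\in A$, and then that $\sigma=1$. Taking the infimum over
all paths with given endpoints, we get $d'\leq\od$. The same argument with the
metrics exchanged gives $\od\leq d'$.

\medskip\noindent
\textbf{Step 4.} \emph{Proof of {\rm (5)}.}
The space $X$ is the union of the $1$-Lipschitz images of the countably many
components of $\sfG_0$. This gives the dimension bound.

Assume that $\eta$ has sectional curvature $\geq\kappa$, and fix $p\in\sfG_0$. By
(T1), there is an $r>0$ with $3r<R(p)$ such that $B_{3r}(p)$ satisfies
$\kappa$-comparison. If $\kappa>0$, take $r$ so small that all triangles in this
ball have perimeter less than $2\pi/\sqrt\kappa$. Let
$a,b_1,b_2,b_3\in B_r(\calO_p)$ with $b_i\neq a$. By (2), $a=\calO_x$ for some
$x\in B_r(p)$, and then $\od(a,b_i)<2r<R(x)$. By \eqref{eq:main}, there are
points $y_i$ in the orbits $b_i$ with $d(x,y_i)=\od(a,b_i)$. They lie in
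$B_{3r}(p)$, and $\od(b_i,b_j)\leq d(y_i,y_j)$. Hence
\[
  \cang(a;b_i,b_j)\leq\cang(x;y_i,y_j),
\]
and \eqref{eq:four} for $x,y_1,y_2,y_3$ implies \eqref{eq:four} for
$a,b_1,b_2,b_3$. Thus $X$ has curvature $\geq\kappa$. If $X$ is complete, the
bound is global by (T2). This completes the proof of Theorem \ref{thm:main}.
\qed

\begin{remark}
Except for the choice of a tubular neighborhood inside $U$, we have used
properness only through the Hausdorff property of $X$. With $U$ in place of
$\Tu_\calO$, the theorem therefore holds for every Lie groupoid with a
transversally invariant metric and a connected Hausdorff orbit space. The
Hausdorff property is clearly necessary for (3).
\end{remark}

\section{The role of completeness}
\label{sec:examples}
Both counterexamples use the connected flat manifold
\[
  M:=\R^2\setminus\{(u,v)\mid u\geq0,\ v\leq0\}
\]
with the euclidean riemannian metric.

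\begin{example}
\label{ex:submetry}
Let $f:M\to\R$ be the submersion $f(u,v)=u$, and let $\sfG$ be the groupoid
$M\times_\R M\rightrightarrows M$ whose orbits are the fibers of $f$. It is
proper, because $M\times_\R M$ is closed in $M\times M$. The differential of $f$
identifies each normal space isometrically with $\R$, and all arrows then act as
the identity. So the metric is transversally invariant. The orbit space is $\R$,
and $\od$ is the usual distance, because $f$ is $1$-Lipschitz and $M$ contains
the line $v=1$.

For $p=(-1,-1)$ we have $R(p)=1$. The orbit $\calO=\{0\}\times(0,\infty)$
satisfies
\[
  \od(\calO_p,\calO)=1,\qquad d(p,\calO)\geq\sqrt2 .
\]
Hence $\omega(B_r(p))\neq B_r(\calO_p)$ for $1<r\leq\sqrt2$. The projection is
not a submetry, although $X$ is complete and all orbits are connected.
\end{example}

\begin{example}
\label{ex:curvature}
Let $\sfG$ be the unit groupoid of $M$, so that $(X,\od)=(M,d)$. We show that $M$
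does not satisfy $\kappa$-comparison for any $\kappa$. Fix $\lambda>0$, with
$4\lambda<2\pi/\sqrt\kappa$ if $\kappa>0$. For $0<\varepsilon<\lambda$ put
\[
  a=(-\varepsilon,\varepsilon),\quad b_1=a+(\lambda,0),\quad
  b_2=a-(\lambda,0),\quad b_3=a-(0,\lambda).
\]
Then $d(a,b_i)=\lambda$, $d(b_1,b_2)=2\lambda$ and
$d(b_2,b_3)=\sqrt2\,\lambda$. A path in $M$ from $b_1$ to $b_3$ crosses the line
$u+v=0$, necessarily at a point $(-w,w)$ with $w>0$. Such a point has distance at
least $\lambda-\varepsilon$ from both $b_1$ and $b_3$, so
$d(b_1,b_3)\geq2\lambda-2\varepsilon$. In \eqref{eq:four}, the first angle is
$\pi$, the second is positive and independent of $\varepsilon$, and the third
tends to $\pi$ as $\varepsilon\to0$. The inequality therefore fails for small
$\varepsilon$.
\end{example}

\begin{remark}
One cannot always escape the incomplete case by changing the metric. Contrary to
\cite[Prop.~3.14]{ppt}, some proper groupoids admit no complete transversally
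invariant metric, as del Hoyo and de Melo have shown \cite[Prop.~4.1]{dhdm2}.
\end{remark}

\section{An application to singular riemannian foliations}
\label{sec:srf}
In \cite[Props.~6.4 and 6.6]{ppt}, the slice theorem is used to show that the
orbits are locally equidistant, and that their components form a singular
riemannian foliation in the sense of Molino \cite{mol}. Both facts now follow
from the main theorem.

\begin{corollary}
Let $\eta$ be a transversally invariant metric for a proper Lie groupoid.
\begin{enumerate}[{\rm (1)}]
\item For any two orbits $\calO$ and $\calO'$, the function $d(\cdot,\calO)$ is
constant on $\calO'\cap\Tu_\calO$.
\item A geodesic which meets one orbit orthogonally is orthogonal to the orbits
at all times.
\end{enumerate}
\end{corollary}

\begin{proof}
By restricting to the preimage of a component of $X$, we may assume that $X$ is
connected. The first claim is then immediate from Theorem \ref{thm:main}\,(1).

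Let $\gamma$ be a unit speed geodesic, and let $J$ be the set of times at which
it is orthogonal to the orbit. The tangent spaces to the orbits are spanned by
smooth vector fields, namely the image of the anchor map, so $J$ is closed. To
see that $J$ is open, suppose that $0\in J$, and put $p=\gamma(0)$. For small
$|\tau|$, the point $q=\gamma(\tau)$ lies in $\Tu_{\calO_p}$, and
$d(q,\calO_p)=|\tau|$ because $\calO_p$ is a closed embedded submanifold. Hence
\[
  d(p,\calO_q)\geq\od(\calO_p,\calO_q)=d(q,\calO_p)=|\tau| .
\]
So $\gamma$ is a shortest path from $p$ to $\calO_q$, and the first variation
formula gives $\tau\in J$. Being open, closed and nonempty, $J$ is the whole
domain of $\gamma$.
\end{proof}

\end{document}
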